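\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\xl}{x_{\rm l}}
\newcommand{\xr}{x_{\rm r}}
\newcommand{\rl}{\rho_{\rm l}}
\newcommand{\rr}{\rho_{\rm r}}

\begin{document}

\title{Determinacy of a Krein string\\ in terms of its mass distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A large class of Krein strings have a continued fraction expansion at zero frequency. When it converges, the string can be recovered from it and is called determinate. Tourigny raised the problem of recognising determinacy from the distribution of mass. We solve this problem for convex and for concave mass distributions under a one-sided growth condition: if $\Delta_n$ is the variation of the logarithm of the impedance between the travel times $n^2$ and $(n+1)^2$, then the string is determinate exactly when $\sum\min(\Delta_n,\Delta_n^2)/n$ diverges. For strings without local regularity, including discrete and singular ones, we prove a sharp test for determinacy in terms of the growth of the mass, and a variational test for indeterminacy. These results decide cases beyond the reach of the tests of Carleman and Krein. They also tell when a diffusion with inward drift is determined by the moments of its excursion lengths.
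\end{abstract}

\section{Introduction}

A taut string occupies the interval $[0,L)$, is free at the origin, and carries the mass $M(x)$ on $[0,x]$. Its vibrations at the frequency $k$ are the solutions of
\begin{equation}
du'+z\,u\,dM=0,\qquad z=k^2 .
\label{string}
\end{equation}
Here $M$ is non-decreasing and right-continuous, $M(0-)=0$, and $u'$ is the right derivative. Let $\varphi(\cdot,z)$ and $\psi(\cdot,z)$ be the solutions whose data $(u,u')$ at $0-$ are $(1,0)$ and $(0,1)$. By Krein's theorem \cite{DM,KK}, the string is determined by its characteristic function
$$
W(z)=\lim_{x\to L}\frac{\psi(x,z)}{\varphi(x,z)}=W(-\infty)+\int_{[0,\infty)}\frac{d\sigma(\lambda)}{\lambda-z}.
$$
We ask which strings are already determined by the asymptotic expansion of $W$ at $z=0$.

\subsection{The continued fraction at zero frequency}

Tourigny \cite{To}, following earlier work with Comtet \cite{CT}, studied the class $\mathbb M^-$ of strings for which $W$ has an expansion
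\begin{equation}
\frac{s_0}{-z}+\cfrac{1}{s_1+\cfrac{1}{\dfrac{s_2}{-z}+\cdots}}\,.
\label{fraction}
\end{equation}
He gave an algorithm that turns each convergent into a discrete string. These strings converge to $M$ when $M$ is \emph{determinate}, which means that the fraction terminates or $\sum s_n=\infty$. In the \emph{indeterminate} case the fraction diverges, and infinitely many strings share its coefficients.

Passing to the dual string, which is the inverse function of $M$, only shifts the $s_n$. We may therefore suppose that $L<\infty$, and we do so unless stated otherwise. Then $M\in\mathbb M^-$ exactly when all the coefficients of $W(z)\sim\sum c_nz^n$ are finite. For $n\ge1$ they are
\begin{equation}
c_n=\int\lambda^{-n-1}d\sigma=\int_{[0,L)^n}G(0,x_1)G(x_1,x_2)\cdots G(x_n,0)\,dM(x_1)\cdots dM(x_n),
\label{moments}
\end{equation}
where $G(x,y)=L-\max(x,y)$, and $c_0=L$. Using a theorem of Kats, Tourigny showed that this happens if and only if $M(x)(L-x)^{1+\varepsilon}\to0$ as $x\to L$, for every $\varepsilon>0$. He left open the corresponding description of the determinate strings \cite[Remark 2]{To}. That description is what one needs in order to know, from the string, whether the algorithm works.

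\subsection{The classical tests}

The problem is one of determinacy for the Stieltjes moments $c_n$, and two classical tests apply \cite{Ak}. By Carleman's test, $M$ is determinate if $\sum c_n^{-1/(2n)}=\infty$. By Krein's test, $M$ is indeterminate if
\begin{equation}
\int_0^\infty\frac{\log\sigma'(\lambda)}{(1+\lambda)\sqrt\lambda}\,d\lambda>-\infty .
\label{krein}
\end{equation}
Bessonov and Denisov \cite{BD} translated (\ref{krein}) into a condition on the mass, and theirs is the closest earlier result that we know. Let $M'$ be the density of the absolutely continuous part of $dM$, and let
$$
\tau(x)=\int_0^x\sqrt{M'}\,dx
$$
be the \emph{travel time}. They proved that (\ref{krein}) holds if and only if $\tau$ is unbounded and
\begin{equation}
\sum_n\Big[(y_{n+2}-y_n)\big(M(y_{n+2})-M(y_n)\big)-4\Big]<\infty,\qquad \tau(y_n)=n .
\label{bd}
\end{equation}
Neither test is necessary. Carleman's sees only the size of the moments, while Krein's requires absolutely continuous spectrum at almost every frequency.

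\subsection{Main results and outline of the paper}

Suppose first that $M$ is convex or concave, with $M(0)=0$, $0<M'(0)<\infty$ and $\tau$ unbounded; in the concave case $L=\infty$. The \emph{impedance} is the monotone function $\varrho$ defined by $\varrho(\tau(x))=\sqrt{M'(x)}$. It may have jumps. Put
$$
U(t)=\Big|\log\frac{\varrho(t)}{\varrho(0)}\Big|,\qquad \Delta_n=U\big((n+1)^2\big)-U(n^2).
$$
Our growth condition is that, for some $\gamma>1$ and $t_*\ge1$,
\begin{equation}
U(\gamma t)\ge2U(t)>0\qquad\text{for } t\ge t_* .
\label{growth}
\end{equation}
It holds, for example, whenever $U$ is comparable to a regularly varying function of positive index.

\begin{theorem}\label{monotoneTheorem}
Let $M$ be convex or concave as above, and let (\ref{growth}) hold. Then $M\in\mathbb M^-$, and $M$ is determinate if and only if
\begin{equation}
\sum_{n\ge1}\frac{\min(\Delta_n,\Delta_n^2)}{n}=\infty .
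\label{series}
\end{equation}
\end{theorem}

The next two theorems assume neither convexity nor any local regularity. For a string with $L<\infty$ and $M(L-)>0$, put
$$
x_m=L-2^{-m}L,\qquad \ell_m=\sqrt{(L-x_m)M(x_m)},\qquad T_m=\ell_1+\dots+\ell_m .
$$

\begin{theorem}\label{growthTheorem}
Suppose that $T_{2m}=O(T_m)$. Then $M\in\mathbb M^-$, and the following hold.
\begin{enumerate}
\item[(i)] $M$ is determinate if
\begin{equation}
\sum_m\frac1{\ell_m+\sqrt{T_m}}=\infty .
\label{coarseSeries}
\end{equation}
\item[(ii)] Suppose that the series converges and that, for large $m$, $M(x_{m+1})/M(x_m)$ lies in a compact subset of $(1,\infty)$. Then there is an indeterminate string $\widetilde M$ on $[0,L)$ such that $\widetilde M/M$ is bounded above and below near $L$.
\end{enumerate}
\end{theorem}

Thus, for the strings in (ii), condition (\ref{coarseSeries}) says exactly when the order of growth of the mass forces determinacy.

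\begin{theorem}\label{energyTheorem}
Let $M\in\mathbb M^-$, with $\tau$ unbounded. Suppose that there is a positive, locally absolutely continuous function $h$ on $[0,L)$ such that
\begin{equation}
\int_{[0,L)}\frac{h\,dM+h^{-1}dx-2\,d\tau}{1+\tau}+\int_0^L\frac{h'^2}{h}\,dx<\infty .
\label{energy}
\end{equation}
Then $M$ is indeterminate.
\end{theorem}

The measure in the first numerator is non-negative, and it vanishes when $dM=h^{-2}dx$. So (\ref{energy}) asks that the string be close to a smooth one, with an error that is discounted by the travel time.

The proofs rest on one principle. A polynomial in $1/k$ oscillates near the frequency $k$ no faster than a wave which has travelled for a time of order $k^{-2}$. Hence the moment problem probes the string at travel time $t$ only with frequencies below $t^{-1/2}$, and this explains the windows $[n^2,(n+1)^2]$.

\S\ref{prelim} collects the tools. In \S\ref{indet} we prove Theorem \ref{energyTheorem} and the indeterminacy halves of the other two theorems. In \S\ref{necessary} we derive a necessary condition for indeterminacy, and in \S\ref{det} we use it to prove the determinacy halves. \S\ref{diffusion} treats diffusions and gives examples. One example shows that determinacy is not decided by the asymptotic form of $M'$, and another that the growth conditions cannot be omitted. Throughout, $c$ and $C$ are positive constants that may change from line to line, and $f(D)=\min(D,D^2)$.

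\section{Preliminaries}
\label{prelim}

\subsection{The moment problem}

Let $\mu$ be the symmetric measure on $\mathbb R$ whose image under $\xi\mapsto\xi^2$ is $d\sigma$. The function $V(k)=kW(k^2)$ maps the upper half-plane into itself, and $\mu$ is the measure in its Nevanlinna representation. Let $\nu$ be the image of $\xi^{-2}d\mu$ under $s=1/\xi$, together with an atom of size $W(-\infty)$ at $0$. It is symmetric, and its even moments are the $c_n$. We use three classical facts.
\begin{enumerate}
\item[(A)] $M$ is determinate if and only if the Hamburger moment problem for $\nu$ is determinate. This is Stieltjes' theorem combined with symmetrisation \cite{Ak,Si}.
\item[(B)] $\nu$ is indeterminate if and only if $|p(i)|$ is bounded over the real polynomials with $\int p^2d\nu\le1$. In that case the polynomials are not dense in $L^2((1+s^2)d\nu)$ \cite[Chapter 2]{Ak}.
\item[(C)] The eigenfunction expansion of the Green function at $z=-1$ gives \cite{DM,KK}
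$$
\int\frac{\varphi(x,\lambda)^2}{1+\lambda}\,d\sigma\le\sup\Big\{u(x)^2:\ u(L)=0,\ \int u'^2dx+\int u^2dM\le1\Big\}\le L-x .
$$
\end{enumerate}
We also record an elementary bound for the Poisson kernel. With $dA$ the area measure,
\begin{equation}
\iint_{|k|<r}\frac{|\im k|}{|k-\xi|^2}\,dA(k)\le\frac{Cr^3}{r^2+\xi^2},\qquad\xi\in\mathbb R .
\label{kernel}
\end{equation}

\subsection{Segments of the string}

Given a solution $u$ of (\ref{string}) and a \emph{weight} $\rho>0$ attached to the point $x$, put
$$
E=\sqrt\rho\,u+\frac{iu'}{k\sqrt\rho},\qquad E^\sharp=\sqrt\rho\,u-\frac{iu'}{k\sqrt\rho}.
$$
On a segment $(\xl,\xr]$ with end weights $\rl$ and $\rr$, we have $E(\xr)=aE(\xl)+bE^\sharp(\xl)$. If $\varphi$ and $\psi$ denote for a moment the fundamental solutions of the segment, evaluated at $\xr$, then
\begin{equation}
a+b=\sqrt{\frac\rr\rl}\,\varphi+\frac{i\varphi'}{k\sqrt{\rl\rr}},\qquad
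a-b=\sqrt{\frac\rl\rr}\,\psi'-ik\sqrt{\rl\rr}\,\psi .
\label{ab}
\end{equation}
So $a$ and $b$ are entire in $k$, and $|a|$ is even on the real axis. When $u$ is the solution $\varphi$ of the whole string, we write $E_x$ for $E$ and put $\theta_x=E^\sharp/E$. Then
\begin{equation}
E_{\xr}=a\,E_{\xl}\Big(1+\theta_{\xl}\frac ba\Big),\qquad \sqrt\rho\,\varphi(x,k^2)=\tfrac12E_x(1+\theta_x).
\label{factor}
\end{equation}
Finally, we define
$$
H(y)=\log a(iy)-y\big(\tau(\xr)-\tau(\xl)\big),\qquad y>0 .
$$
This is a version of the entropy used in \cite{BD}.

\begin{lemma}\label{segmentLemma}
\begin{enumerate}
\item[(i)] For $\im k\ge0$ we have $|a|\ge1$, $|b|\le|a|$, $E_x\ne0$ and $|\theta_x|\le1$.
\item[(ii)] We have
$$
\frac2\pi\int_0^\infty\frac{y\log|a(\xi)|}{\xi^2+y^2}\,d\xi\le H(y),
$$
with equality if $H$ is bounded.
\item[(iii)] Let $S$ be holomorphic in the upper half-plane, with $|S|\le1$ and $|1+S(iy)|\ge1/3$. Then $\int_0^y\log^-|1+S|\,d\xi\le12y$.
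\end{enumerate}
\end{lemma}

\begin{proof}
(i) The quantity $|E|^2-|E^\sharp|^2=4\re(i\bar uu'/k)$ does not depend on the weight. Its differential in $x$ is $4\im k\,(|u'/k|^2dx+|u|^2dM)\ge0$. Starting from $(E,E^\sharp)=(1,\zeta)$ with $|\zeta|<1$, we get $|a+b\zeta|^2\ge1-|\zeta|^2$, which gives the claims about $a$ and $b$. For $u=\varphi$ the quantity vanishes at $0-$, and $E$ and $E^\sharp$ do not vanish together.

(ii) If $k=iy$ and $u,u'>0$, then
\begin{equation}
d\log(uu')\ge\Big(\frac{u'}u+y^2M'\frac u{u'}\Big)dx\ge2y\,d\tau .
\label{amgm}
\end{equation}
Starting from $(E,E^\sharp)=(1,0)$, we deduce that $H\ge0$. The non-negative harmonic function $\log|a|$ is the Poisson integral of its boundary values plus $\alpha\im k$, where $\alpha=\lim y^{-1}\log a(iy)$. Hence $\alpha\ge\tau(\xr)-\tau(\xl)$, with equality if $H$ is bounded.

(iii) The function $1+S$ has non-negative real part, so it is outer \cite{Ga}. The Poisson integral of $\log^-|1+S|$ at $iy$ is therefore at most $\log2+\log3$. The Poisson kernel is at least $1/(2\pi y)$ on $[0,y]$.
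\end{proof}

\subsection{Convex strings}

In Theorem \ref{monotoneTheorem} we may assume that $M$ is convex, because the dual string has the same travel time and the reciprocal impedance. Rescaling $x$ and $M$ reciprocally multiplies $W$ by a constant, so we may also assume that $\varrho=e^U$. Condition (\ref{growth}) gives $L=\int_0^\infty e^{-U}dt<\infty$. We label points by their travel time $t$ and always use the weight $\varrho(t)$. Then (\ref{string}) becomes
\begin{equation}
dE=-ikE\,dt+\tfrac12E^\sharp\,dU,\qquad dE^\sharp=ikE^\sharp\,dt+\tfrac12E\,dU .
\label{dirac}
\end{equation}
At a jump we let $U$ increase continuously while $t$ stands still; this only changes the weight. For $k=iy$ the system preserves positivity, and so
\begin{equation}
b(iy)\ge0,\qquad\theta_t(iy)\ge0 .
\label{positive}
\end{equation}

\begin{lemma}\label{windowLemma}
Cut a segment of a convex string into consecutive intervals, on which $U$ increases by $D_1,\dots,D_n$.
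\begin{enumerate}
\item[(i)] If each interval has travel time at least $1/y$, then $H(y)\le C\sum f(D_m)$.
\item[(ii)] If each interval has travel time at most $1/y$, then $\int_0^y\log|a|\,d\xi\ge cy\sum f(D_m)$.
\end{enumerate}
The constants are absolute.
\end{lemma}

\begin{proof}
Take $k=iy$ and start from $(E,E^\sharp)=(1,0)$.

(i) The ratio $q=E^\sharp/E$ lies in $[0,1)$ and satisfies $dq=-2yq\,dt+\frac12(1-q^2)dU$. Moreover $H=\frac12\int q\,dU$. On the $m$th interval, $q\le C\sum_{l\ge0}e^{-2l}D_{m-l}$. If $D_m\ge1$, that interval contributes at most $D_m=f(D_m)$ to $H$. If $D_m<1$, we use $D_mD_{m-l}\le f(D_m)+f(D_{m-l})$. Summing over $m$ gives (i).

(ii) Iterating (\ref{dirac}) gives
$$
e^{H(y)}=\sum_{r\ge0}4^{-r}\int_{t_1<\dots<t_{2r}}\exp\Big(-2y\sum_{i=1}^r(t_{2i}-t_{2i-1})\Big)dU(t_1)\cdots dU(t_{2r}).
$$
Hence $H$ is bounded, non-increasing in $y$, and superadditive over adjacent intervals. On the $m$th interval the series is at least $1+e^{-2}(\cosh(D_m/2)-1)$. So $H(y)\ge c\sum f(D_m)$.

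Now use the equality in Lemma \ref{segmentLemma}(ii) at the point $y/4$. For $\xi\ge y$, the Poisson kernel at $iy/4$ is at most half of that at $iy$. Therefore
$$
H(y/4)\le\frac8{\pi y}\int_0^y\log|a|\,d\xi+\frac12H(y).
$$
Since $H(y/4)\ge H(y)$, this proves (ii).
\end{proof}

\subsection{Localisation in frequency}

The next lemma passes from estimates off the real axis to estimates on it. It is in the spirit of the stability arguments of Borichev and Sodin \cite{BS}.

\begin{lemma}\label{localLemma}
Let $\xi_0\in\mathbb R$, $r>0$ and $N\ge0$. Let
$$
Z(k)=P(k)+\int_{\mathbb R}\frac{d\beta(\xi)}{\xi-k},
$$
where $P$ is holomorphic near the disc $|k-\xi_0|\le r$ and $\beta$ is a finite complex measure. Suppose that
$$
|Z(\xi_0+re^{i\alpha})|\le B\,|\sin\alpha|^{-2}e^{N(1-2|\sin\alpha|)} .
$$
Put $\Gamma(k)=(1-w^2)^2e^{-Nw^2}$, where $w=(k-\xi_0)/r$. Then
$$
\Big|\int_{|\xi-\xi_0|<r}\Gamma\,d\beta\Big|\le4Br,\qquad |P(\xi_0)|\le4B+\frac{N+2}r\|\beta\| .
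$$
\end{lemma}

\begin{proof}
On the circle, $|\Gamma|=4\sin^2\alpha\;e^{-N+2N\sin^2\alpha}$, so $|Z\Gamma|\le4B$. The zeros of $\Gamma$ at $\xi_0\pm r$ justify the use of Fubini's theorem. With $\widetilde\Gamma$ equal to $\Gamma$ on the diameter and to $0$ elsewhere, the residue theorem gives
$$
\frac1{2\pi i}\oint Z\Gamma\,dk=-\int\widetilde\Gamma\,d\beta,\qquad
\frac1{2\pi i}\oint\frac{Z\Gamma\,dk}{k-\xi_0}=P(\xi_0)+\int\frac{1-\widetilde\Gamma(\xi)}{\xi-\xi_0}\,d\beta .
$$
On the diameter $0\le1-\Gamma\le(N+2)w^2$, so the last integrand is at most $(N+2)/r$ in modulus.
\end{proof}

\section{Indeterminate strings}
\label{indet}

\begin{proposition}\label{sufficientProposition}
Let $M\in\mathbb M^-$, with $\tau$ unbounded. For $j\ge0$ choose points $X_j$ with $\tau(X_j)=4^j$, and weights $\rho_j$. Let $a_j$ and $H_j$ belong to the segment $(X_{j-1},X_j]$. If
\begin{equation}
\sum_{j\ge1}2^{-j}H_j(2^{-j})<\infty ,
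\label{entropySum}
\end{equation}
then $M$ is indeterminate.
\end{proposition}

\begin{proof}
\emph{Step 1: truncated strings.} Keep $M$ on $[0,X_j]$ and continue it to infinity with the constant density $\rho_j^2$. Let $W_j$, $V_j$ and $\mu_j$ belong to the new string, and write $E_j=E_{X_j}$. With $\varphi$ and $\psi$ evaluated at $X_j$,
$$
W_j(k^2)=\frac{\psi'-ik\rho_j\psi}{\varphi'-ik\rho_j\varphi}\quad(\im k>0),\qquad\text{and so}\qquad d\mu_j=\frac{d\xi}{\pi|E_j(\xi)|^2}.
$$
We claim that, for each fixed $K$ and all $j\ge1$,
\begin{equation}
|V(k)-V_j(k)|\le C|\im k|^{-2}e^{-4^j|\im k|},\qquad|k|\le2K .
\label{close}
\end{equation}
At $z=-y^2$, both $W$ and $W_j$ lie between $\psi/\varphi$ and $\psi'/\varphi'$. These two numbers differ by $1/(\varphi\varphi')$. By (\ref{amgm}),
$$
(\varphi\varphi')(X_j)\ge y^2M(X_0)e^{2y(4^j-1)} .
$$
So the function $(V+i)^{-1}-(V_j+i)^{-1}$, which is bounded by $1$ in the upper half-plane, is $O(e^{-4^jy})$ on the imaginary axis. By the Phragm\'en--Lindel\"of principle it is bounded by $e^{-4^j\im k}$. Also $|V_j(i)|\le(\psi'/\varphi')(X_0,-1)$. The Nevanlinna representation then gives $|V+i|,|V_j+i|\le C/\im k$ for $|k|\le2K$, and (\ref{close}) follows.

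\emph{Step 2: a polynomial at one scale.} Let $p$ be a real polynomial with $\int p^2d\nu\le1$, and put
$$
I=\int_{\mathbb R}\frac{\log^+|p(s)|}{1+s^2}\,ds .
$$
In each half-plane, $\log|p|$ is at most the Poisson integral of $\log^+|p|$. Averaging over the disc of radius $1+|\zeta|$ about $\zeta$ and using (\ref{kernel}), we get
\begin{equation}
\log|p(\zeta)|\le C_0I(1+|\zeta|),\qquad\zeta\in\mathbb C,
\label{polyGrowth}
\end{equation}
with an absolute constant $C_0\ge1$. By (B), it suffices to bound $I$ independently of $p$. We may assume that $I\ge1$. Take $K=8C_0$. By (\ref{polyGrowth}), the interval $|s|<1/K$ contributes at most $I/2$ to $I$. Hence
\begin{equation}
I\le2\int_{-K}^K\log^+|p(1/\xi)|\,d\xi .
\label{Ibound}
\end{equation}
By symmetry it is enough to estimate the integral over $(0,K]$.

For $l\ge0$, put $y_l=2^{-l}K$, $J_l=[y_l/2,y_l]$ and $N=2C_0(K+4)I/y_l$. Let $\xi_0\in J_l$ and $r=\xi_0/2$. On the circle $|k-\xi_0|=r$ we have $|p(1/k)|^2\le e^N$. Let $j_0\ge1$ be the least integer with $4^{j_0}\ge C_1I$, and let $j=l+j_0$. If the constant $C_1$ is large enough, then $4^jr\ge2N$.

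By (\ref{close}), Lemma \ref{localLemma} applies to $Z=p(1/k)^2(V-V_j)$ with $B=Cr^{-2}$. Here $\beta$ is the restriction of $p(1/\xi)^2(\mu-\mu_j)$ to $[\xi_0/4,2\xi_0]$. Since $\int_{|\xi|\le2K}p(1/\xi)^2d\mu\le4K^2$, the lemma gives
$$
\int_{|\xi-\xi_0|<r}\Gamma\,p(1/\xi)^2\,d\mu_j\le C/y_l .
$$
We have $\Gamma\ge c$ for $|\xi-\xi_0|\le r/(2\sqrt N)$, and $C\sqrt N$ such intervals cover $J_l$. Therefore $\int_{J_l}p(1/\xi)^2|E_j|^{-2}d\xi\le CIy_l^{-2}$. By Jensen's inequality,
\begin{equation}
\int_{J_l}\log^+|p(1/\xi)|\,d\xi\le\int_{J_l}\log^+|E_{l+j_0}|\,d\xi+y_l\log(1+CIy_l^{-3}).
\label{oneScale}
\end{equation}

\emph{Step 3: summation.} The last terms in (\ref{oneScale}) add up to at most $C\log(2I)$. By (\ref{factor}), on $[0,K]$ we have
$$
\log^+|E_j|\le C+\sum_{i=1}^j\log|2a_i| .
$$
When we sum (\ref{oneScale}) over $l$, the $i$th segment occurs only for $\xi\le\eta_i:=K\min(1,2^{j_0-i})$. Note that $\sum\eta_i\le C\log(2I)$ and $\eta_i\ge2^{-i}$. Lemma \ref{segmentLemma}(ii) with $y=2^{-i}$ gives
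$$
\int_0^{\eta_i}\log|a_i|\,d\xi\le\pi\eta_i^2\,2^iH_i(2^{-i})=\pi K^2\min(4^i,4^{j_0})\,2^{-i}H_i(2^{-i}).
$$
Thus (\ref{Ibound}) becomes
$$
I\le C\log(2I)+C\sum_{i\ge1}\min(4^i,I)\,2^{-i}H_i(2^{-i}),
$$
with $C$ independent of $p$. By (\ref{entropySum}) and dominated convergence, the right-hand side is $o(I)$ as $I\to\infty$. So $I$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energyTheorem}]
Use the weights $\rho=1/h$ on a segment $(\xl,\xr]$. Let $u$ be the solution with $k=iy$ and $(E,E^\sharp)=(1,0)$ at $\xl$. Put $w=u'/u$ and $g=h/(2y)$, so that $gw=1/2$ at $\xl$. The Riccati equation $dw=y^2dM-w^2dx$ gives
$$
y^2g\,dM+\frac{1+g'^2}{4g}\,dx-d(gw)=\Big[g\Big(w-\frac{1+g'}{2g}\Big)^2+w-\frac{g'}{2g}\Big]dx .
$$
On the other hand,
$$
\log a(iy)=\int_{\xl}^{\xr}\Big(w-\frac{g'}{2g}\Big)dx+\log\Big(\frac12+(gw)(\xr)\Big),
$$
and the last term is at most $(gw)(\xr)-\frac12$. Dropping the square, we obtain
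$$
yH(y)\le\frac{y^2}2\int_{(\xl,\xr]}\big(h\,dM+h^{-1}dx-2\,d\tau\big)+\frac18\int_{\xl}^{\xr}\frac{h'^2}h\,dx .
$$
With $y=2^{-j}$ on $(X_{j-1},X_j]$, this shows that (\ref{energy}) implies (\ref{entropySum}).
\end{proof}

The following half of Theorem \ref{monotoneTheorem} does not use (\ref{growth}).

\begin{cor}\label{convexCorollary}
Let $M\in\mathbb M^-$ be convex, with $M(0)=0$, $M'(0)>0$ and $\tau$ unbounded. If $\sum f(\Delta_n)/n<\infty$, then $M$ is indeterminate.
\end{cor}

\begin{proof}
The segment $(X_{j-1},X_j]$ consists of the windows $(n^2,(n+1)^2]$ with $2^{j-1}\le n<2^j$. Each has travel time at least $2^j$. So (\ref{entropySum}) follows from Lemma \ref{windowLemma}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{growthTheorem}(ii)]
Rescale so that $L=1$. For large $m$ put $\widetilde M'(x_m)=2^mM(x_m)$. Interpolate $\log\widetilde M'$ linearly between these points, and take it constant before the first of them.

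Then $\widetilde M$ is convex. It is comparable to $M$ near $1$, because $M(x_m)$ grows geometrically with bounded ratios. It lies in $\mathbb M^-$ because $\ell_m\le T_m\le Cm^C$. On $[x_{m-1},x_m]$ its travel time $t$ is comparable to $T_m$, which tends to infinity since the series converges. On the same interval its function $U$ increases by at most $C$, with $dU/dt\le C/\ell_m$.

Split $\Delta_n=\Delta'+\Delta''$ according to whether $dU/dt\le1/n$ or not. Then $f(\Delta_n)\le4\Delta'^2+2\Delta''$. By the Cauchy--Schwarz inequality,
$$
\sum_n\frac{f(\Delta_n)}n\le C\int_1^\infty\min\Big(\frac{dU}{dt},\frac1{\sqrt t}\Big)dU\le C+C\sum_m\frac1{\ell_m+\sqrt{T_m}}<\infty .
$$
Corollary \ref{convexCorollary} applies.
\end{proof}

\section{A necessary condition for indeterminacy}
\label{necessary}

We now show that indeterminacy limits the size of the solutions at real frequencies. The same proposition will serve for Theorems \ref{monotoneTheorem} and \ref{growthTheorem}. In it, $U$ is any non-decreasing function that satisfies (\ref{growth}). With $\delta=\log2/\log\gamma$, we then have
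\begin{equation}
U(\lambda t)\ge\tfrac12\lambda^\delta U(t),\qquad\lambda\ge1,\ t\ge t_* .
\label{power}
\end{equation}

\begin{proposition}\label{necessaryProposition}
Suppose that for each $t\ge t_*$ there is an entire function $\chi_t$ such that
\begin{equation}
\chi_t(0)=e^{U(t)/2},\qquad|\chi_t(k)|\le e^{U(t)/2+t|k|},\qquad\int\frac{|\chi_t(\xi)|^2}{1+\xi^2}\,d\mu\le1 .
\label{family}
\end{equation}
Then $M\in\mathbb M^-$. If $M$ is indeterminate, there are numbers $\varepsilon_j\in(0,\frac14]$ with the following properties.
\begin{enumerate}
\item[(i)] $\varepsilon_j$ is non-increasing, $4^j\varepsilon_j$ is non-decreasing, and $2^j\varepsilon_j/j\to\infty$.
\item[(ii)] For all large $J$, and for every choice of $t_j\in[t_*,4^j\varepsilon_j]$,
\begin{equation}
\sum_{j\ge J}\int_{2^{-j-1}}^{2^{-j}}\log^+|\chi_{t_j}(\xi)|\,d\xi\le C\varepsilon_J .
\label{tail}
\end{equation}
\end{enumerate}
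\end{proposition}

\begin{proof}
\emph{Step 1: the tails of $\nu$.} By the Schwarz lemma, $|\chi_t(k)|\ge\chi_t(0)/2$ for $|k|\le1/(8t)$. Hence
\begin{equation}
\mu\{|\xi|\le1/(8t)\}\le8e^{-U(t)} .
\label{smallMass}
\end{equation}
By (\ref{power}), $\int\exp(c|s|^\delta)\,d\nu<\infty$ for some $c>0$. In particular $M\in\mathbb M^-$. From now on $M$ is indeterminate.

\emph{Step 2: a function that is flat at the origin.} By (B), there is a real $g\neq0$ orthogonal to the polynomials in $L^2((1+s^2)d\nu)$. Let $\beta$ be the image under $\xi=1/s$ of the restriction of $g(1+s^2)d\nu$ to $s\ne0$. This is a non-zero finite real measure, and $\int\xi^{-n}d\beta=0$ for $n\ge1$. By the Cauchy--Schwarz inequality, for $F\ge0$,
\begin{equation}
\int F\,d|\beta|\le C\Big(\int F^2\xi^{-4}(1+\xi^2)\,d\mu\Big)^{1/2}.
\label{cs}
\end{equation}
Put
$$
\Phi(k)=\int\frac{d\beta(\xi)}{\xi-k}=k^n\int\frac{\xi^{-n}d\beta(\xi)}{\xi-k}.
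$$
Step 1 and (\ref{cs}) give $\int|\xi|^{-n}d|\beta|\le(Cn)^{n/\delta}$. Optimising over $n$, we find that for small $k$
\begin{equation}
|\Phi(k)|\le|\im k|^{-1}\exp(-c|k|^{-\delta}).
\label{flat}
\end{equation}

Write $\Phi=\Phi_1-\Phi_2$, where $\Phi_1$ and $\Phi_2$ are Cauchy transforms of finite positive measures. The function $S=(\Phi_2+i)^{-1}-(\Phi_1+i)^{-1}$ is bounded by $1$ in the upper half-plane and is not identically zero. Put $v=-\log|S|$ there, and $v(\bar k)=v(k)$. Then
\begin{equation}
e^{-v(k)}\le|\Phi(k)|\le C|\im k|^{-2}e^{-v(k)},\qquad|k|\le2 .
\label{sandwich}
\end{equation}
By the canonical factorisation \cite{Ga}, for $\im k>0$,
$$
v(k)=\alpha\im k+\int_{\mathbb R}\frac{\im k}{|k-\xi|^2}\,dm(\xi)+\sum_n\log\Big|\frac{k-\bar z_n}{k-z_n}\Big|,
$$
where $\alpha\ge0$, $m$ is a positive measure and the $z_n$ are the zeros of $S$. Define
$$
\omega(r)=\int_{\mathbb R}\frac{r\,dm(\xi)}{r^2+\xi^2}+\sum_n\frac{2r\im z_n}{r^2+|z_n|^2}.
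$$
Clearly $r\omega(r)$ is non-decreasing and $\omega(r)/r$ is non-increasing. Furthermore,
\begin{equation}
v(k)\ge\frac{|\im k|}{2|k|}\,\omega(|k|),\qquad\int_0^rv(\xi)\,d\xi\le2\pi r\omega(r),\qquad\iint_{|k|<r}v\,dA\le Cr^2(\omega(r)+r).
\label{omega}
\end{equation}
The second bound holds because $v=\pi\,dm/d\xi$ almost everywhere on $\mathbb R$. The other two follow from (\ref{kernel}) and the inequalities
$$
\frac{2\im k\im z}{|k-\bar z|^2}\le\log\Big|\frac{k-\bar z}{k-z}\Big|\le\min\Big(\frac{2\im k\im z}{|k-z|^2},\frac{2\im z}{|k-z|}\Big).
$$
Combining (\ref{flat}), (\ref{sandwich}) and the third bound in (\ref{omega}), we get, for small $r$,
\begin{equation}
\omega(r)\ge cr^{-\delta}.
\label{seed}
\end{equation}
In particular, $\omega(r)$ dominates both $r$ and $\log(1/r)$.

Next we split off the jump of $k^2\chi_t\Phi$ across the real axis. This device underlies de Branges' ordering theorem \cite{dB}. We write
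\begin{equation}
k^2\chi_t(k)\Phi(k)=P_t(k)+R_t(k),\qquad R_t(k)=\int_{[-2,2]}\frac{\xi^2\chi_t(\xi)\,d\beta(\xi)}{\xi-k}.
\label{split}
\end{equation}
The function $P_t$ is holomorphic in $|k|<2$. By (\ref{cs}) and (\ref{family}), the measure defining $R_t$ has total variation at most $C$, \emph{uniformly in $t$}.

\emph{Step 3: $U$ is controlled by $\omega$.} We claim that there is a constant $A$ such that
\begin{equation}
U\big(\omega(r)/r\big)\le A\,\omega(r)\qquad\text{for all small }r .
\label{barrier}
\end{equation}
Fix $t$, and consider
$$
d(r)=\frac{U(t)}2-\frac1{2\pi}\int_0^{2\pi}\log^+|P_t(re^{i\alpha})|\,d\alpha,\qquad 0<r\le\tfrac12 .
$$
This is a concave function of $\log r$. By (\ref{split}), (\ref{sandwich}) and (\ref{omega}), at $k=re^{i\alpha}$,
$$
\log^+|P_t|\le\tfrac12U(t)+tr-\tfrac12|\sin\alpha|\min\big(U(t),\omega(r)\big)+C\log(C/|\im k|).
$$
In the other direction, the mean of $\log|\chi_t|$ over the circle is at least $U(t)/2$. If $\bar v(r)$ denotes the mean of $v$ over the circle, we conclude that
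\begin{equation}
\tfrac1\pi\min\big(U(t),\omega(r)\big)-tr-C\log\tfrac1r\ \le\ d(r)\ \le\ \bar v(r)+C\log\tfrac1r .
\label{twoSided}
\end{equation}

Let $r_0$ be small, $\Lambda\ge2$ and $r_1=e^{-\Lambda}r_0$. By (\ref{omega}), there is an $r\in[r_0/4,r_0/2]$ with $\bar v(r)\le C\omega(r_0)$. Concavity gives $d(r)\ge\lambda d(r_1)+(1-\lambda)d(r_0)$, where $\log2\le\lambda\Lambda\le\log4$. We insert (\ref{twoSided}) and note that $\lambda\log(1/r_1)\le\log(4/r_0)$. The result is
\begin{equation}
\min\big(U(t),\omega(e^{-\Lambda}r_0)\big)\le C_2\Lambda\,\big(\omega(r_0)+tr_0\big),
\label{threeCircles}
\end{equation}
with $C_2\ge1$ independent of $t$, $\Lambda$ and $r_0$.

Fix $\Lambda$ so large that $A:=2C_2\Lambda$ satisfies $2A\le e^{\delta\Lambda}$. Suppose that (\ref{barrier}) fails at a small $r_0$. Put
$$
r_n=e^{-n\Lambda}r_0,\qquad w_n=A^n\omega(r_0),\qquad t^{(n)}=w_n/r_n .
$$
We show by induction that $\omega(r_n)\le w_n$ and $U(t^{(n)})>Aw_n$. This is true for $n=0$. If it is true for $n$, then (\ref{threeCircles}), applied at $r_n$ with $t=t^{(n)}$, has right-hand side at most $Aw_n$. Hence $\omega(r_{n+1})\le Aw_n=w_{n+1}$. Also $t^{(n+1)}\ge e^\Lambda t^{(n)}$, so (\ref{power}) gives $U(t^{(n+1)})\ge AU(t^{(n)})>Aw_{n+1}$.

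It follows that $\omega(r_n)r_n^\delta\le2^{-n}\omega(r_0)r_0^\delta$, which contradicts (\ref{seed}). This proves (\ref{barrier}).

\emph{Step 4: the real axis.} Put $k_j=2^{-j}$ and $\varepsilon_j=\eta k_j\omega(k_j)$, where $\eta>0$ is small. Then $\varepsilon_j\le\frac14$, and (i) holds by (\ref{seed}). Let $j$ be large and $t_*\le t\le4^j\varepsilon_j=\eta\,\omega(k_j)/k_j$. By (\ref{power}) and (\ref{barrier}),
$$
U(t)\le2A\eta^\delta\omega(k_j).
$$

Take $\xi_0\in[k_{j+1},k_j]$, $r=\xi_0/2$ and $N=\omega(k_j)/48$. At $k=\xi_0+re^{i\alpha}$ we have $k_j/4\le|k|\le3r$, and so $\omega(|k|)\ge\omega(k_j)/4$. By (\ref{omega}), $v(k)\ge2N|\sin\alpha|$. If $\eta$ is small enough, (\ref{family}) gives $|\chi_t(k)|\le e^N$. So Lemma \ref{localLemma} applies to (\ref{split}) with $B=C$. As $N\le C/k_j$, it yields $|P_t(\xi_0)|\le Ck_j^{-2}$.

Taking boundary values in (\ref{split}) and (\ref{sandwich}), we get, for almost every $\xi\in[k_{j+1},k_j]$,
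$$
\log^+|\chi_t(\xi)|\le v(\xi)+Cj+\log^+|R_t(\xi+i0)| .
$$
Kolmogorov's weak-type inequality \cite{Ga} says that $\{|R_t(\xi+i0)|>\lambda\}$ has measure at most $C/\lambda$. The last term therefore has integral at most $Cjk_j$ over the interval. Summing over $j\ge J$ and using (\ref{omega}), we bound the left-hand side of (\ref{tail}) by $2\pi k_J\omega(k_J)+CJk_J\le C\varepsilon_J$.
\end{proof}

We shall combine (\ref{tail}) with the following remark. If $d_j\ge0$, then
\begin{equation}
\sum_{j\ge J}d_j\le C\varepsilon_J\ \text{ for all large }J\quad\Longrightarrow\quad\sum_j\frac{d_j}{\sqrt{\varepsilon_j}}<\infty .
\label{dini}
\end{equation}
Indeed, the tails $r_j=\sum_{i\ge j}d_i$ satisfy $d_j\le2\sqrt{r_j}\,(\sqrt{r_j}-\sqrt{r_{j+1}})$.

\section{Determinate strings}
\label{det}

\begin{proof}[Proof of Theorem \ref{monotoneTheorem}]
As in \S\ref{prelim}, $M$ is convex and $\varrho=e^U$. Put $\chi_t(k)=\sqrt{\varrho(t)}\,\varphi(x,k^2)$, where $\tau(x)=t$. Then $\chi_t(0)=e^{U(t)/2}$, and the second condition in (\ref{family}) follows from (\ref{dirac}) by Gronwall's inequality. Since $\varrho$ is non-decreasing, a function $u$ that vanishes at $L$ satisfies
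$$
\varrho(t)u(t)^2\le\int_t^\infty\varrho\,\Big[\Big(\frac{du}{dt}\Big)^2+u^2\Big]dt\le\int u'^2dx+\int u^2dM .
$$
So the third condition follows from (C). By Proposition \ref{necessaryProposition}, $M\in\mathbb M^-$. If the series in (\ref{series}) converges, then $M$ is indeterminate by Corollary \ref{convexCorollary}.

Conversely, suppose that $M$ is indeterminate. Put $n_j=\lfloor2^j\sqrt{\varepsilon_j}\rfloor$ and $t_j=n_j^2$. The integers $n_j$ are non-decreasing and tend to infinity. Let $a_j$ belong to the segment $t_{j-1}<t\le t_j$, with $a_j=1$ if it is empty.

Fix a large $J$, and let $\widetilde a$ belong to $0<t\le t_{J-1}$. For $l\ge J$, (\ref{factor}) gives
$$
\chi_{t_l}=\frac{1+\theta_{t_l}}2\;\widetilde a\,(1+\widetilde S)\prod_{j=J}^la_j(1+S_j).
$$
The functions $\theta_{t_l}$, $\widetilde S$ and $S_j$ are bounded by $1$ in the upper half-plane. By (\ref{positive}), they are non-negative on the imaginary axis. Take logarithms, integrate over $[2^{-l-1},2^{-l}]$ and sum over $l\ge J$. The $j$th factor of the product is then integrated over $(0,2^{-j}]$. Using $|\widetilde a|\ge1$, Lemma \ref{segmentLemma}(iii) and (\ref{tail}), we obtain
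$$
\sum_{j\ge J}\int_0^{2^{-j}}\log|a_j|\,d\xi\le C\varepsilon_J+C2^{-J}\le C\varepsilon_J .
$$

The $j$th segment consists of the windows with $n_{j-1}\le n<n_j$. Their travel times are at most $2n_j\le2^j$. By Lemma \ref{windowLemma}(ii), the numbers
$$
d_j=2^{-j}\sum_{n_{j-1}\le n<n_j}f(\Delta_n)
$$
satisfy the hypothesis of (\ref{dini}). For large $j$ we have $n_{j-1}\ge2^{j-2}\sqrt{\varepsilon_j}$. Therefore
$$
\sum_n\frac{f(\Delta_n)}n\le C+4\sum_j\frac{d_j}{\sqrt{\varepsilon_j}}<\infty .\qedhere
$$
\end{proof}

A general string has no positivity property like (\ref{positive}). Instead we use the stretches that are too short for a wave to oscillate in them. Rescale so that $L=1$, and fix $m_0\ge1$ with $M(x_{m_0})>0$. For $m\ge m_0$, attach to $x_m$ the weight
$$
\rho_m=2^m\ell_m=\sqrt{2^mM(x_m)} .
$$
Note that $\rho_{m+1}\ge\sqrt2\,\rho_m$ and $\ell_m\le\sqrt2\,\ell_{m+1}$. Put $\phi_m(k)=2^{m/2}\varphi(x_m,k^2)$.

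\begin{lemma}\label{tunnelLemma}
There is an absolute integer $q$ with the following property. Let $y>0$ be small, and let $\mathcal A$ be a non-empty finite set of indices $i\ge m_0+q$ such that $2^qy^2\ell_i^2\le\frac12$. Then, for some $m\in\mathcal A$,
$$
\int_{y/2}^y\log^+|\phi_m(\xi)|\,d\xi\ge\frac{y\,\#\mathcal A}q-Cy\log\frac1y .
$$
\end{lemma}

\begin{proof}
Choose $N\ge\#\mathcal A/q$ disjoint \emph{blocks} $(x_{i-q},x_i]$ with $i\in\mathcal A$, and let $x_m$ be the end of the last one. The product of the length and the mass of a block is at most $2^q\ell_i^2$. For $|\xi|\le y$, the integral equation for the solution $\varphi$ of the block shows that it stays between $\frac12$ and $1$. By (\ref{ab}) and $|b|\le|a|$, each block therefore has
$$
|a(\xi)|\ge\tfrac14\sqrt{\rho_i/\rho_{i-q}}\ge2^{q/4-2}.
$$

The blocks and the stretches between them divide $(x_{m_0},x_m]$ into at most $2N$ segments. Every division point $x_n$ satisfies $y\ell_n\le1$; for $x_{m_0}$ this holds because $y$ is small. At such a point, and at $z=-y^2$, we have $0\le\varphi'/\varphi\le y^2M(x_n)\le y\rho_n$. Hence $0\le\theta_{x_n}(iy)\le1$.

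Now take one of the segments, with $\xl=x_n$. By (\ref{ab}), at $k=iy$,
$$
\frac{a-b}{a+b}=y\rl\,\frac{\psi'+y\rr\psi}{\varphi'+y\rr\varphi}.
$$
The last fraction is the value of $-u/u'$ at $\xl$ for the solution with $u'=-y\rr u$ at $\xr$. Since $d(-u/u')\ge-dx$, it is at most $\xr-\xl+1/(y\rr)$. Thus
$$
0<\frac{a-b}{a+b}\le y\ell_n+1\le2 ,
$$
so $b/a\ge-\frac13$, and $1+\theta_{\xl}b/a\ge\frac23$ at $iy$.

Apply (\ref{factor}) along the segments. We use Lemma \ref{segmentLemma}(iii) at each division point, and $|a|\ge1$ between the blocks. Since $|E_{x_{m_0}}|$ is bounded below on $[0,1]$, we get
$$
\int_{y/2}^y\log|\sqrt{\rho_m}\,\varphi(x_m,\xi^2)|\,d\xi\ge\frac y2N\Big(\frac q4-2\Big)\log2-12y(2N+1)-Cy .
$$
For a large enough $q$, this is at least $yN-Cy$. Finally, $\sqrt{\rho_m}\,\varphi=\sqrt{\ell_m}\,\phi_m$ and $\ell_m\le1/y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growthTheorem}(i)]
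At $z=-y^2$, consider $Y=\varphi+\varphi'/(y\rho_m)$ on $(x_{m-1},x_m]$. It satisfies $dY\le yY(\rho_mdx+dM/\rho_m)$, so it grows there by a factor of at most $e^{2y\ell_m}$. It does not increase when $\rho_m$ is replaced by $\rho_{m+1}$. Before the first mass we have $Y=1$. Hence
$$
|\phi_m(k)|\le2^{m/2}\varphi(x_m,-|k|^2)\le2^{m/2}e^{2T_m|k|}.
$$
Also $\phi_m(0)=2^{m/2}$, and $\int\phi_m^2(1+\xi^2)^{-1}d\mu\le1$ by (C).

If $T_m$ is bounded, the proof of (\ref{smallMass}) shows that $\mu$ vanishes near $0$. Then $\nu$ has compact support, and $M$ is a determinate member of $\mathbb M^-$.

Otherwise, let $m(t)$ be the largest $m$ with $2T_m\le t$. Put $\chi_t=\phi_{m(t)}$ and $U(t)=m(t)\log2$. Then (\ref{family}) holds, and $T_{2m}=O(T_m)$ gives (\ref{growth}). Every $\phi_m$ with large $m$ belongs to the family, since $m=m(2T_m)$. By Proposition \ref{necessaryProposition}, $M\in\mathbb M^-$.

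Suppose that $M$ is indeterminate. For large $i$, let $j(i)$ be the least $j$ such that
$$
2T_i\le4^j\varepsilon_j\qquad\text{and}\qquad2^{q+1}\ell_i^2\le4^j .
$$
Then $j(i)\to\infty$. Put $\mathcal A_j=\{i:j(i)=j\}$ and $d_j=2^{-j}\#\mathcal A_j$. Apply Lemma \ref{tunnelLemma} to each non-empty $\mathcal A_j$, with $y=2^{-j}$. By (\ref{tail}),
$$
\sum_{j\ge J}d_j\le C\varepsilon_J+CJ2^{-J}\le C\varepsilon_J .
$$
If $i\in\mathcal A_j$, one of the two inequalities above fails for $j-1$. In either case $\ell_i+\sqrt{T_i}\ge c\,2^j\sqrt{\varepsilon_j}$. By (\ref{dini}),
$$
\sum_i\frac1{\ell_i+\sqrt{T_i}}\le C+C\sum_j\frac{d_j}{\sqrt{\varepsilon_j}}<\infty .\qedhere
$$
\end{proof}

\section{Diffusion processes}
\label{diffusion}

Every string defines a gap diffusion reflected at the origin. The inverse local time of this process at $0$ is a subordinator with Laplace exponent $1/W(-\lambda)$ \cite{Kn,KW}. When the total mass is finite and $M\in\mathbb M^-$, the cumulants of the subordinator are $n!\,c^*_{n-1}$, where the $c^*_n$ belong to the dual string. If the process is not sticky at $0$, these are the moments of the excursion length under It\^o's measure. So determinacy means that no other gap diffusion has the same cumulants.

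\begin{cor}
Let $b\ge0$ be locally integrable, and suppose that $U(t)=\int_0^tb$ satisfies (\ref{growth}). Consider the diffusion on $[0,\infty)$, reflected at $0$, with generator
$$
\frac{d^2}{dt^2}-b(t)\frac d{dt}.
$$
It is determined among gap diffusions by the cumulants of its inverse local time if and only if (\ref{series}) holds. If $b$ is non-increasing, the condition is $\int_1^\infty b^2\,dt=\infty$.
\end{cor}

\begin{proof}
The string is concave, with impedance $e^{-U}$, so Theorem \ref{monotoneTheorem} applies. If $\int_1^\infty b^2dt<\infty$, then $\sum\Delta_n^2/n<\infty$ by the Cauchy--Schwarz inequality. Conversely, let $b$ be non-increasing and let the series converge. The numbers $\beta_n=nb(n^2)$ satisfy $\beta_{n+1}\le\Delta_n$, and $\beta_l\ge\beta_n/2$ for $n/2\le l\le n$. The convergence of $\sum f(\beta_n)/n$ therefore forces $\beta_n\to0$. Hence $\sum\beta_n^2/n<\infty$, which gives $\int_1^\infty b^2dt<\infty$.
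\end{proof}

In the examples we return to strings with $L<\infty$.

\begin{example}[Beyond Carleman's test]
On $[0,1)$, take $M(x)=1/(1-x)$, and add a bead of mass $m^42^m$ at $x_m$ whenever $m$ is a power of $2$. Then $T_m$ is comparable to $m^2$. For large $j$ we have $\ell_m\le2$ when $3\cdot2^{j-1}\le m<2^{j+1}$. So (\ref{coarseSeries}) holds, and $M$ is determinate.

On the other hand, restricting (\ref{moments}) to $[0,x_m]^n$ gives $c_n\ge2^{-m}\ell_m^{2n}$. Taking for $m$ a power of $2$ in $[n,2n]$, we get $c_n\ge(n^4/4)^n$. The terms of Carleman's series are thus $O(n^{-2})$.
\end{example}

\begin{example}[Beyond Krein's test]
Let $\varrho=e^U$, where $U$ has a unit jump at each $t=j^3$ and is otherwise constant. The series in (\ref{series}) is comparable to $\sum j^{-3/2}$, so the string is indeterminate. Every jump contributes the same positive amount to (\ref{bd}), so (\ref{krein}) fails.
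\end{example}

\begin{example}[The asymptotic form of the density does not decide]
Let $M_1$ be convex, with $U_1(t)=\sqrt t/\log t$ for large $t$. Then $\Delta_n$ is comparable to $1/\log n$, and $M_1$ is indeterminate.

Choose levels $u_j\to\infty$ with $u_{j+1}-u_j=1/\log\log u_j$. Define $M_2$ on the same interval by rounding $\frac12\log M_1'$ down to the nearest level, once it exceeds the first. Then $M_2$ is convex and satisfies (\ref{growth}), and
$$
M_2'(x)/M_1'(x)\to1\qquad\text{as }x\to L .
$$
The $j$th jump occurs where $\sqrt t$ is comparable to $u_j\log u_j$. The series for $M_2$ is therefore at least a multiple of
$$
\sum_j\frac{(u_{j+1}-u_j)^2}{u_j\log u_j}\ \asymp\ \int^\infty\frac{du}{u\log u\,\log\log u}=\infty .
$$
So $M_2$ is determinate.
\end{example}

\begin{example}[The growth conditions cannot be omitted]
Build a convex string from homogeneous layers $j=0,1,\dots$, with travel times $\tau_j\ge1$ and impedances $R_j=\tau_j^{2j}$. Layer $j$ has length $\tau_j/R_j$ and mass $\tau_jR_j$.

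Write each factor $G(x,y)$ in (\ref{moments}) as the integral of $dx'$ over $x'>\max(x,y)$. Consider the effect of adding layer $j\ge1$ to the string made of the earlier layers. If $r$ mass variables lie in the new layer, then so do at least $r+1$ length variables. Hence $c_n$ increases by an amount comparable to $\tau_j^{2n+1}/R_j$. As $\tau_j\to\infty$, the increments of $c_0,\dots,c_{j-1}$ tend to $0$, while $c_j\to\infty$.

We can therefore choose the $\tau_j$ successively so that the final string has finite moments with
$$
c_n^2\le10^{-2}c_{n-1}c_{n+1}\qquad(n\ge1).
$$
Such lacunary moments are indeterminate; arguments of this kind go back to Boas \cite{Bo}. Indeed $c_{n+r}^2\le10^{-2r^2}c_nc_{n+2r}$, so the Gram matrix of the normalised powers $s^n$ in $L^2(\nu)$ is diagonally dominant. For $p=\sum p_ns^n$ this gives $\int p^2d\nu\ge\frac12\sum p_n^2c_n$. Hence $|p(i)|^2\le2\int p^2d\nu\,\sum1/c_n$, and (B) applies.

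By taking the $\tau_j$ larger still, we make the jump of $U$ at the start of each layer exceed the travel time up to that point. Then (\ref{series}) holds. As $\tau_j\to\infty$, the number of points $x_m$ in layer $j-1$ also tends to infinity, while their $T_m$ stay bounded. So we can make (\ref{coarseSeries}) hold as well.
\end{example}

\section{Concluding remarks}

Theorem \ref{monotoneTheorem} tells exactly when the algorithm of \cite{To} converges, for convex or concave strings that satisfy (\ref{growth}). We have not obtained a single criterion that covers every string. Example 3 shows that such a criterion would have to see more than the asymptotic form of the density. Example 4 shows that, without a growth condition, it would differ from (\ref{series}) even for convex strings.

Two cases remain open in particular. The first is that of an oscillating impedance, when neither (\ref{coarseSeries}) nor (\ref{energy}) holds. The second is that of a discrete string for which the series in (\ref{coarseSeries}) converges. Its travel time is zero, so Theorem \ref{energyTheorem} says nothing about it. It would also be useful to know how fast the continued fraction converges in the determinate case, in terms of the partial sums of (\ref{series}).

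\end{document}
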